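\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title[On Maximal Sets of Given Diameter]{On Maximal Sets of Given Diameter
and Eggleston's Problem on Perfect Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite-dimensional normed space is called perfect if each set that is
maximal for its diameter has constant width. Planes and Euclidean spaces are
perfect, while many other spaces are not. In 1965 Eggleston asked for a
characterization of perfect spaces. We prove that a space of any dimension is
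perfect if and only if every five points at mutual distances at most one lie
in a body of constant width one, and we express this condition as an
inequality for five linear functionals. Four points suffice in dimension
three and do not suffice in any higher dimension. We also show that a smooth
perfect space of dimension at least three is strictly convex. This yields a
structure theorem for the centrally symmetric convex bodies all of whose
intersections of translates are Minkowski summands.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $X$ be a real normed space of finite dimension $n$ with the closed unit
ball $B$. By a body we mean a nonempty compact convex set. A set
$C\subseteq X$ of diameter $1$ is called complete if it is not properly
contained in another set of diameter $1$. A body $C$ has constant width $1$ if
$C-C=B$. Every body of constant width $1$ is complete, and, by Zorn's lemma,
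every set of diameter at most $1$ is contained in a complete set. The space
$X$ is called perfect if all its complete sets have constant width.
Equivalently, each set of diameter at most $1$ lies in a body of constant width
$1$. It is classical that Euclidean spaces and two-dimensional spaces are
perfect.

In this paper we study which spaces are perfect. This question was raised by
Eggleston \cite{Eggleston} and repeated by Chakerian and Groemer \cite{CG}; see
Moreno and Schneider \cite{MS} for its history. We answer it by a necessary
and sufficient condition that does not depend on the dimension: it is enough to
test sets of five points. In terms of the dual norm, this is one inequality for
five functionals with zero sum. The number five cannot be decreased when
$n\ge4$.

Earlier results on the problem concern intersections of translates of $B$. A
body $K$ is a summand of $B$ if $K+K'=B$ for some body $K'$. The ball $B$ is
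called generating if every nonempty intersection of its translates is a summand
of $B$; see \cite{MSS,BP}. Maehara \cite{Maehara} and Sallee \cite{Sallee}
showed that a space with a generating ball is perfect. Karas\"ev \cite{Karasev}
proved the converse for strictly convex spaces, and he showed that the
generating property can be tested on two translates. Moreno and Schneider
\cite{MS} showed that the converse fails in general. They also found a
necessary condition: in a perfect space, $\frac12(B\cap(B+x))$ is a summand of
$B$ whenever $\|x\|\le1$. To our knowledge, no condition that is both necessary
and sufficient has been available for arbitrary norms.

Our condition is a criterion, and we do not list all spaces that satisfy it.
For two classes we obtain more. First, a smooth perfect space with $n\ge3$ is
strictly convex, and hence its ball is generating. Second, $B$ is generating if
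and only if $X$ is an $\ell_\infty$-sum of lines, planes, and smooth strictly
convex perfect spaces. The last statement was proved for polytopes by McMullen,
Schneider and Shephard \cite{MSS}; in that case only lines and planes occur.
Smooth strictly convex perfect spaces need not be Euclidean; see \cite{NV}
and the criterion for smooth generating sets in \cite{Ivanov}.

Our interest in intersections of translates comes from the work of Dai and Feinberg \cite{DF} on
two-dimensional atomless vector measures. They showed that the largest range of
a subset with a given measure is the intersection of the whole range with its
translate, and that this intersection is a summand. They then constructed
partitions into many parts by splitting off one part at a time and solving the
same problem for the remainder. We also treat an intersection of translates as
the largest admissible piece, and we apply a similar splitting to
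decompositions of a linear functional. In a general space the remainder may be
no simpler than the original problem. The main step of our proof shows that, in
a perfect-looking space, that is, one passing the five-point test, this
obstruction cannot occur. The result resembles the theorem of Lindenstrauss
\cite{Lindenstrauss} that the binary intersection property of balls can be
tested on four balls, but the proof is different.

Section~\ref{s2} contains the statements. The five-point criterion is proved in
Section~\ref{s3}, and its sharpness in Section~\ref{s4}. Section~\ref{s5}
deals with smooth spaces, and Section~\ref{s6} with generating balls.

\section{Main results}\label{s2}

For a body $K$ and $u\in X^*$, let $h_K(u)=\max_{x\in K}\ip{u}{x}$, and let
$F(K,u)$ be the face of $K$ on which this maximum is attained. We write
$h=h_B$ for the dual norm and $F(u)=F(B,u)$. Recall that $K$ is a summand of
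$B$ if and only if $h-h_K$ is convex.

\begin{definition}\label{def:main}
(a) For a nonempty set $A\subseteq X$, let
\[
Q(A)=\bigcap_{a\in A}(B+a).
\]

(b) Points $a_1,\dots,a_N\in X$, not necessarily distinct, are admissible if
$\|a_i-a_j\|\le1$ for all $i,j$. The space $X$ has the $N$-point property if
any $N$ admissible points lie in a body of constant width $1$.

(c) A system of length $N$ is a tuple $u=(u_1,\dots,u_N)$ of elements of $X^*$
with $u_1+\dots+u_N=0$. A flow for $u$ is an array $w_{ij}=-w_{ji}\in X^*$ such
that $u_i=\sum_{j}w_{ij}$ for all $i$. Its cost is $\sum_{i<j}h(w_{ij})$.
\end{definition}

Thus $Q(A)$ is the largest set whose points are within distance $1$ from all
points of $A$, and a complete set $C$ satisfies $C=Q(C)$. The following theorem
is the main result of the paper.

\begin{theorem}\label{thm1}
For a finite-dimensional normed space $X$, the following statements are
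equivalent:

{\rm(a)} $X$ is perfect;

{\rm(b)} $X$ has the five-point property;

{\rm(c)} $B\subseteq Q(\{a_1,a_2\})-Q(\{a_3,a_4,a_5\})$ for all admissible
points $a_1,\dots,a_5$;

{\rm(d)} each system $(u_1,\dots,u_5)$ has a flow such that
\[
\sum_{i<j}h(w_{ij})+h(u_1+u_2)\le\sum_{i=1}^5h(u_i).
\]
\end{theorem}

Helly's theorem alone gives a criterion with $n+1$ points. The content of
Theorem~\ref{thm1} is that the number of points stops growing at five.

\begin{theorem}\label{thm2}
A three-dimensional space is perfect if and only if it has the four-point
property. For each $n\ge4$ there is an $n$-dimensional space that has the
four-point property and is not perfect.
\end{theorem}

The space $X$ is called smooth if $B$ has a unique supporting hyperplane at
each boundary point.

\begin{theorem}\label{thm3}
A smooth space of dimension $n\ge3$ is perfect if and only if its unit ball is
strictly convex and generating.
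\end{theorem}

We use Theorem~\ref{thm3} to determine when the summand property, which
underlies the planar results of \cite{DF}, holds in higher dimensions.

\begin{theorem}\label{thm4}
The ball $B$ is generating if and only if $X$ is an $\ell_\infty$-sum of spaces
each of which either has dimension at most two or is smooth, strictly convex,
and perfect.
\end{theorem}

\section{The five-point criterion}\label{s3}

This section contains the proof of Theorem~\ref{thm1}. For a system $u$ of
length $N$ and $I\subseteq\{1,\dots,N\}$, let $u_I=\sum_{i\in I}u_i$. Define
\begin{gather*}
V(u)=\max\Big\{\sum_i\ip{u_i}{a_i}: a_1,\dots,a_N\text{ are admissible}\Big\},\\
M(u)=\max_Ih(u_I),\qquad W(u)=\sum_ih(u_i)-M(u).
\end{gather*}
The functions $V$ and $W$ are continuous and positively homogeneous. Since
$u_I=-u_{I^c}$, we have $W(u)\ge\frac12\sum_ih(u_i)$. Consider the condition
\begin{equation}\tag{$H_N$}
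V(u)\le W(u)\quad\text{for all systems $u$ of length $N$.}
\end{equation}
Appending a zero to a system changes neither $V$ nor $W$. Hence $(H_N)$ implies
$(H_k)$ for all $k\le N$.

\begin{lemma}\label{lem:dual}
The number $V(u)$ is the minimal cost of a flow for $u$.
\end{lemma}

\begin{proof}
For any flow and any points $a_i$,
\begin{equation}\label{eq:pair}
\sum_i\ip{u_i}{a_i}=\sum_{i<j}\ip{w_{ij}}{a_i-a_j}.
\end{equation}
The minimal cost is a norm on the space of systems, namely a quotient norm of
an $\ell_1$-sum of copies of $X^*$. Each linear functional on this space has
the form $u\mapsto\sum_i\ip{u_i}{a_i}$, and by (\ref{eq:pair}) its dual norm is
$\max_{i,j}\|a_i-a_j\|$. The lemma follows from the Hahn--Banach theorem.
\end{proof}

A flow of minimal cost is called optimal. The star with center $i$ is the flow
with $w_{ki}=u_k$ for $k\ne i$ and $w_{kl}=0$ for $k,l\ne i$. It shows that
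\begin{equation}\label{eq:star}
V(u)\le\sum_kh(u_k)-h(u_i),\qquad i=1,\dots,N.
\end{equation}

\begin{lemma}\label{lem:nec}
Let $I$ be a nonempty proper subset of $\{1,\dots,N\}$, and let
$B\subseteq Q(\{a_i:i\in I\})-Q(\{a_i:i\notin I\})$. Then, for each system $u$,
\[
\sum_i\ip{u_i}{a_i}+h(u_I)\le\sum_ih(u_i).
\]
In particular, the $N$-point property implies $(H_N)$.
\end{lemma}

\begin{proof}
Take $b\in F(u_I)$ and write $-b=q-q'$, where $q$ and $q'$ belong to the first
and second intersections. Add the inequalities $\ip{u_i}{a_i-q}\le h(u_i)$,
$i\in I$, and $\ip{u_i}{a_i-q'}\le h(u_i)$, $i\notin I$. This gives the first
statement. If a body $C$ of constant width $1$ contains all $a_i$, then $C$
lies in both intersections and $B=C-C$. This gives the second statement.
\end{proof}

\begin{lemma}\label{lem:suff}
Condition $(H_{n+1})$ implies that $X$ is perfect.
\end{lemma}

\begin{proof}
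Let $C$ be complete. Then $C-C\subseteq B$. Suppose that
$b\in B\setminus(C-C)$. The sets $C=Q(C)$ and $C+b$ are disjoint intersections
of balls. By Helly's theorem there are $a_1,\dots,a_N\in C$, $N\le n+1$, and a
set $I$ such that the balls $B+c_i$ have no common point, where $c_i=a_i+b$ for
$i\in I$ and $c_i=a_i$ for $i\notin I$. Separate the product of these balls
strictly from the diagonal of $X^N$. We obtain a system $u$ with
$\sum_i(\ip{u_i}{c_i}-h(u_i))>0$. Therefore
\[
V(u)+M(u)\ge\sum_i\ip{u_i}{a_i}+\ip{u_I}{b}>\sum_ih(u_i),
\]
which contradicts $(H_N)$.
\end{proof}

It remains to pass from $(H_5)$ to $(H_N)$. The plan is as follows. First, we
take a shortest system that violates the inequality, and we choose it so that
the violation is largest. Second, we merge a block of its terms, solve the
shorter problem, and obtain a remainder of the original length. This cannot
improve the system, and so all its sums of $2,\dots,N-2$ terms have the same
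norm. Third, for $N\ge6$ four such sums form a parallelogram on the dual unit
sphere, up to scaling, and this turns out to be incompatible with $(H_4)$.
Lemmas~\ref{lem:split}--\ref{lem:contra} are stated under the following
assumption.

\begin{assumption}\label{ass}
$N\ge6$, condition $(H_{N-1})$ holds, and condition $(H_N)$ fails.
\end{assumption}

Let $\rho$ be the maximum of $V/W$ over nonzero systems of length $N$. It
exists by compactness, and $\rho>1$. A nonzero system $u$ of length $N$ is
called extremal if $V(u)=\rho W(u)$. All its terms are nonzero, in view of
$(H_{N-1})$. For $K\subseteq\{1,\dots,N\}$, let $u^K$ be the system that
consists of the terms $u_k$, $k\in K$, and of one more term $-u_K$, whose index
is denoted by $*$.

\begin{lemma}\label{lem:split}
Let Assumption~\ref{ass} hold, let $u$ be extremal, and let
$2\le|K|\le N-2$. Then {\rm(a)} $h(u_K)=M(u)$; {\rm(b)} the star with center
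$*$ is the only optimal flow for $u^K$. In particular,
$V(u^K)=\sum_{k\in K}h(u_k)$.
\end{lemma}

\begin{proof}
Let $M=M(u)>0$ and $\mathcal I=\{I:h(u_I)=M\}$. This family is closed under
complements. By (\ref{eq:star}) it contains no singleton. So
$2\le|I|\le N-2$ for all $I\in\mathcal I$.

Take $I\in\mathcal I$ and $J\subseteq I$ with $|J|\ge2$. Let $K=J^c$, and let
$w$ be any optimal flow for $u^K$. Put
\[
\alpha=\sum_{k,l\in K,\ k<l}h(w_{kl}),\qquad \beta=\sum_{k\in K}h(w_{k*}).
\]
The system $u^K$ has length at most $N-1$, its last term is $u_J$, and $u_I$ is
a sum of some of its terms. Thus
\begin{equation}\label{eq:short}
\alpha+\beta\le\sum_{k\in K}h(u_k)+h(u_J)-M.
\end{equation}
Define the remainder $u'$ by $u'_k=w_{k*}$ for $k\in K$ and $u'_j=u_j$ for
$j\in J$. It is a system of length $N$, since $\sum_{k\in K}w_{k*}=u_K$. Adding
the terms $w_{kl}$, $k,l\in K$, to a flow for $u'$ produces a flow for $u$. So
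$V(u)\le V(u')+\alpha$. By (\ref{eq:short}),
\[
W(u')\le\beta+\sum_{j\in J}h(u_j)-h(u_J)\le W(u)-\alpha .
\]
Consequently,
\[
\rho W(u)=V(u)\le\rho W(u')+\alpha\le\rho W(u)-(\rho-1)\alpha ,
\]
and $\alpha=0$. Hence $w$ is the star with center $*$. Then
$\beta=\sum_{k\in K}h(u_k)$, and (\ref{eq:short}) gives $h(u_J)\ge M$. That is,
$J\in\mathcal I$.

We have shown that $\mathcal I$ is closed under taking subsets with at least
two elements. So it contains a pair, and with each pair it contains all pairs
disjoint from it. Since $N\ge5$, for any two intersecting pairs there is a pair
disjoint from both. Therefore $\mathcal I$ contains all pairs, their
complements, and all sets with $2,\dots,N-2$ elements. This is (a). For (b),
apply the preceding paragraph to $I=J=K^c$.
\end{proof}

For $m,v\in X^*$ we write $m\preceq v$ if $h(m)+h(v-m)=h(v)$.

\begin{lemma}\label{lem:refine}
Let Assumption~\ref{ass} hold, let $u$ be extremal, and let $2\le|K|\le N-3$.
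If $m\preceq u_K$, then $m=\sum_{k\in K}m_k$ with $m_k\preceq u_k$.
\end{lemma}

\begin{proof}
Consider the system with the terms $u_k$, $k\in K$, and two more terms $-m$ and
$m-u_K$, indexed by $s$ and $t$. Its length is at most $N-1$. So it has a flow
$w$ whose cost is at most
\[
\sum_{k\in K}h(u_k)+h(m)+h(u_K-m)-h(u_K)=\sum_{k\in K}h(u_k).
\]
Identifying $s$ with $t$ does not increase the cost and gives a flow for $u^K$.
By Lemma~\ref{lem:split}(b) this flow is the star. Thus $w_{ks}+w_{kt}=u_k$ for
$k\in K$, and
\[
h(w_{st})+\sum_{k\in K}\big(h(w_{ks})+h(w_{kt})\big)\le\sum_{k\in K}h(u_k).
\]
By the triangle inequality, $w_{st}=0$ and $w_{ks}\preceq u_k$. The flow
equation at $s$ now reads $m=\sum_{k\in K}w_{ks}$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Under Assumption~\ref{ass}, there is an extremal system $u$ such that every
system $m$ with $m_i\preceq u_i$, $i=1,\dots,N$, is a multiple of $u$.
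\end{lemma}

\begin{proof}
Let $v$ be extremal. Choose admissible points $a_i$ at which $V(v)$ is
attained, a set $I$ with $h(v_I)=M(v)$, and points $b\in F(v_I)$ and
$p_i\in F(v_i)$. The systems $m$ such that $h(m_i)=\ip{m_i}{p_i}$ for all $i$
form a closed convex cone $Z$. This cone contains $v$ and contains no line.
Consider the linear function
\[
\Lambda(m)=\sum_i\ip{m_i}{a_i}
-\rho\Big(\sum_i\ip{m_i}{p_i}-\ip{m_I}{b}\Big).
\]
For $m\in Z$ we have $\Lambda(m)\le V(m)-\rho W(m)\le0$, and $\Lambda(v)=0$.
Write $v$ as a sum of nonzero vectors on extreme rays of $Z$, and let $u$ be
one of them. Then $\Lambda(u)=0$, so $u$ is extremal. If $m$ is a system with
$m_i\preceq u_i$ for all $i$, then
\[
\ip{m_i}{p_i}+\ip{u_i-m_i}{p_i}=h(u_i)=h(m_i)+h(u_i-m_i).
\]
Hence both $m$ and $u-m$ belong to $Z$, and $m$ is a multiple of $u$.
\end{proof}

\begin{lemma}\label{lem:contra}
Assumption~\ref{ass} cannot hold.
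\end{lemma}

\begin{proof}
Suppose that it holds. Take $u$ from Lemma~\ref{lem:rigid}, and let $M=M(u)$.
If $\sum_is_iu_i=0$, then Lemma~\ref{lem:rigid}, applied to
$m_i=(\frac12+\varepsilon s_i)u_i$ with a small $\varepsilon>0$, shows that all
$s_i$ are equal. In particular, $u_1,\dots,u_4$ are linearly independent. Put
\[
e=u_1+u_2+u_3,\quad f=u_1+u_2+u_4,\quad g=u_1+u_2,\quad g'=u_1+u_2+u_3+u_4.
\]
Then $e+f=g+g'$. By Lemma~\ref{lem:split}(a), these four functionals have norm
$M$.

First, if $m\preceq e$, then $m$ is a multiple of $e$. Indeed, apply
Lemma~\ref{lem:refine} to $m$ and $K=\{1,2,3\}$, and also to $-m$ and $K^c$.
This is allowed because $N\ge6$. We obtain a system $(m_1,\dots,m_N)$ with
$m_i\preceq u_i$ and $m=m_1+m_2+m_3$, and this system is a multiple of $u$. The
same argument applies to $f$.

Second, $h(e+f)=2M$. Indeed, let $K=\{1,2,3,4\}$. By
Lemma~\ref{lem:split}(b), $V(u^K)=\sum_{k\le4}h(u_k)$. Translating the points
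at which $V(u^K)$ is attained, we find admissible points $p_1,\dots,p_4,0$ with
$p_k\in F(u_k)$. Use these points for the system
$v=(2u_1,2u_2,u_3,u_4,-e-f)$. Then $(H_5)$ yields\[
\sum_{k\le4}h(v_k)\le V(v)\le\sum_{k\le4}h(v_k)+h(e+f)-h(2g).
\]
So $h(e+f)\ge2M$, and the opposite inequality is clear.

Third, by $(H_4)$ the system $(e,f,-g,-g')$ has a flow $w$ of cost at most
$4M-h(e+f)=2M$. For $b\in F(e+f)$, identity (\ref{eq:pair}) with the points
$b,b,0,0$ gives
\[
2M=\ip{w_{13}}{b}+\ip{w_{14}}{b}+\ip{w_{23}}{b}+\ip{w_{24}}{b}.
\]
It follows that $w_{12}=w_{34}=0$ and that $h(w_{ij})=\ip{w_{ij}}{b}$ for the
four displayed terms. Thus $e=w_{13}+w_{14}$ and $f=w_{23}+w_{24}$, with
$w_{13}\preceq e$ and $w_{23}\preceq f$. By the first step,
$g=w_{13}+w_{23}$ is a linear combination of $e$ and $f$. This contradicts the
independence of $u_1,\dots,u_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
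Obviously, (a) implies (b). If a body $C$ of constant width $1$ contains
$a_1,\dots,a_5$, then it lies in both intersections in (c). So (b) implies (c).
By Lemmas~\ref{lem:nec} and \ref{lem:dual}, (c) implies (d).

Let (d) hold, and let $u$ be a system of length $5$. Up to complements and
permutations, $M(u)$ is attained at $I=\{1\}$ or at $I=\{1,2\}$. Hence
(\ref{eq:star}) and (d) give $(H_5)$. By Lemma~\ref{lem:contra} and induction,
$(H_N)$ holds for all $N$. Lemma~\ref{lem:suff} now gives (a).
\end{proof}

\section{Counterexample for four points}\label{s4}

The proof of Lemma~\ref{lem:contra} uses $N\ge6$. The following space shows
that no such argument exists for $N=5$.

\begin{example}\label{exa:four}
Let $X_4=\{x\in\mathbb R^5:x_1+\dots+x_5=0\}$ with the norm $\max_i|x_i|$. At a
vertex of its unit ball, four coordinates are equal to $\pm1$. Their sum is
even and has absolute value at most $1$. Thus the vertices are the permutations
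of $(1,1,0,-1,-1)$.
\end{example}

\begin{proposition}\label{pro:four}
The space $X_4$ has the four-point property and does not satisfy $(H_5)$.
\end{proposition}

\begin{proof}
Let $u_i$ be the $i$th coordinate functional, and let $a_i$ be the $i$th unit
vector of $\mathbb R^5$ minus $(\frac15,\dots,\frac15)$. These five points are
admissible, so $V(u)\ge4$. On the other hand, $h(u_i)=1$ and $M(u)=2$, so
$W(u)=3$.

Now take four admissible points. Let $l_i$ and $r_i$ be the smallest and the
largest of their $i$th coordinates. Two of the five numbers $r_i$, say $r_1$
and $r_2$, are attained at the same point $a$. Then
\[
\sum_ir_i\le a_1+a_2+\sum_{i\ge3}(a_i+1)=3,
\]
where in this formula $a_i$ are the coordinates of $a$. Similarly,
$\sum_il_i\ge-3$. If $\gamma_i$ runs over the nonempty interval $[r_i-1,l_i]$,
then $s=-\sum_i\gamma_i$ runs over $[-\sum_il_i,\,5-\sum_ir_i]$. The latter
interval meets $[2,3]$. Fix $\gamma$ with $s\in[2,3]$. The four points lie in
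$\gamma+C\subseteq X_4$, where
\[
C=\{c\in[0,1]^5:c_1+\dots+c_5=s\}.
\]
Clearly $C-C\subseteq B$. Since
\[
(1,1,0,-1,-1)=(1,1,s-2,0,0)-(0,0,s-2,1,1),
\]
the set $C-C$ contains all vertices of $B$. So $\gamma+C$ has constant width
$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The first statement follows from Lemmas~\ref{lem:nec} and \ref{lem:suff}. For
$n\ge4$, take the $\ell_\infty$-sum of $X_4$ and $n-4$ lines. A product of
bodies of constant width $1$ has constant width $1$ in this sum. So the sum has
the four-point property. The system and the points from
Proposition~\ref{pro:four} still violate $(H_5)$, and by Lemma~\ref{lem:nec}
the sum is not perfect.
\end{proof}

The next example, of the kind considered in \cite{MS}, shows that smoothness
cannot be omitted from Theorem~\ref{thm3}, even if only the generating property
is required.

\begin{example}\label{exa:cube}
Let $B=\{x\in[-1,1]^3:|x_1+x_2+x_3|\le2\}$. Each set of diameter at most $1$
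lies in a translate of $C=\{c\in[0,1]^3:s\le c_1+c_2+c_3\le s+2\}$ for some
$s\in[0,1]$. Up to signs and permutations, the vertices of $B$ are
$(1,1,s)-(0,0,s)$ and $(1,1,0)-(0,0,1)$. So $C-C=B$, and the space is perfect.
However, the face of $B\cap(B+(1,-1,0))$ with the normal $(1,1,0)$ is a segment
of length $2$, while the corresponding face of $B$ has length $1$. Hence this
intersection is not a summand of $B$.
\end{example}

\section{Smooth perfect spaces}\label{s5}

In this section we prove Theorem~\ref{thm3}. We begin with two lemmas that do
not require smoothness. The first one uses bodies of constant width in the
spirit of \cite{Karasev,MS}. The second one is a version of the local criterion
for summands that goes back to Blaschke; see \cite[Section 3.2]{Schneider}.

\begin{lemma}\label{lem:slide}
Let $X$ be perfect, let $v_1,v_2\ne0$, and let $q_i\in F(v_i)$ satisfy
$\|q_1-q_2\|\le1$. Let $Y$ be a set of diameter at most $1$ such that $0\in Y$
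and $q_i+Y\subseteq B$ for $i=1,2$. Then

{\rm(a)} for each $t>0$ there is $p\in F(v_1+tv_2)$ with $p+Y\subseteq B$;

{\rm(b)} there is $p\in F(F(v_1),v_2)$ with $p+Y\subseteq B$.
\end{lemma}

\begin{proof}
The set $\{q_1,q_2\}\cup(-Y)$ has diameter at most $1$. So it lies in a body
$C$ with $C-C=B$. For $c\in C$ we have $q_i-c\in B$, and hence
$\ip{v_i}{c}\ge0$. Let $v=v_1+tv_2$, and write a point of $F(v)$ as $p-c$ with
$p,c\in C$. Then $\ip{v}{p}\ge h(v)$ and $p+Y\subseteq C-C=B$. Since $0\in Y$,
this proves (a). As $t\downarrow0$, any limit point of these points $p$
maximizes $v_1$ on $B$ and maximizes $v_2$ on $F(v_1)$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:local}
Let $K$ and $L$ be bodies in a normed space of dimension at least two, and let
$F(L,u)$ be a single point $z(u)$ for each $u\ne0$. Suppose that there is $r>0$
with the following property: if $u\ne0$, $\|y\|\le r$, and $z(u)+y\in L$, then
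$p+y\in K$ for some $p\in F(K,u)$. Then $h_K-h_L$ is convex.
\end{lemma}

\begin{proof}
Let $g=h_K-h_L$. The map $z$ is continuous, so each nonzero functional has a
convex open neighborhood $U$ on which $z$ varies by at most $r$. Let $u\in U$
be such that $F(K,u)$ is a single point $p$. For $v\in U$ we have
$p+z(v)-z(u)\in K$. Hence $g(v)\ge\ip{v}{p-z(u)}$, with equality at $v=u$. Such
$u$ are dense in $U$, and $g$ is continuous. Therefore $g$ is convex on $U$.
Thus $g$ is convex on each line that misses the origin and, by continuity, on
all lines.
\end{proof}

Lemmas~\ref{lem:cyl}--\ref{lem:facet} exclude faces of positive dimension. They
are stated under the following assumption, which implies that the norm is
differentiable away from $0$.

\begin{assumption}\label{ass:smooth}
The space $X$ is smooth and perfect, and $n\ge3$.
\end{assumption}

\begin{lemma}\label{lem:cyl}
Let Assumption~\ref{ass:smooth} hold, let $F=F(m)$ with $m\ne0$, and let
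$G=\lin(F-F)$. If $z$ is in the relative interior of $F$, then
$\|x\|=\min_{a\in G}\|x+a\|$ for all $x$ close to $z$.
\end{lemma}

\begin{proof}
By convexity, it is enough to show that the gradient of the norm vanishes on
$G$ near $z$. Suppose that there are boundary points $z_j\to z$ whose normals
$m_j$ do not vanish on $G$. For $\tau\in(0,\frac12]$ let
\[
Y_\tau=\{0\}\cup\big(\tfrac14(F-z)-\tau z\big).
\]
This set has diameter at most $1$, and all points of
$z+\frac14(F-z)-\tau z$ have norm at most $1-\tau$. So $z+Y_\tau\subseteq B$,
and $z_j+Y_\tau\subseteq B$ for large $j$. Lemma~\ref{lem:slide}(b) gives a
point $p_\tau\in F(F,m_j)$ with $p_\tau+Y_\tau\subseteq B$. This point is on
the relative boundary of $F$. Letting $\tau\downarrow0$, we find a relative
boundary point $p$ of $F$ such that $p+\frac14(F-z)\subseteq B$. Since $m$
vanishes on $F-z$, the latter set lies in $F$. This is impossible, because
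$F-z$ is a neighborhood of $0$ in $G$.
\end{proof}

\begin{lemma}\label{lem:middle}
Under Assumption~\ref{ass:smooth}, no face $F(m)$, $m\ne0$, has dimension
between $1$ and $n-2$.
\end{lemma}

\begin{proof}
Suppose that $F(m)$ is such a face, and let $G=\lin(F(m)-F(m))$. Let
$\pi:X\to X/G$ be the quotient map. The body $D=\pi B$ is the unit ball of the
quotient norm, and the dual of $X/G$ is $G^\perp$. Fix
$\varphi\in X^*\setminus G^\perp$, and put
\[
T(d)=\max\{\ip{\varphi}{x}:x\in B,\ \pi x=d\},\qquad d\in D.
\]
Call $v\ne0$ suitable if $\lin(F(v)-F(v))=G$. Then $v\in G^\perp$, the image
$\pi F(v)$ is a point $d_v$, and $F(v)=B\cap\pi^{-1}(d_v)$.

There are uncountably many points $d_v$. Indeed, let $z$ be in the relative
interior of $F(m)$. For almost all $v\in G^\perp$ near $m$, the face $F(D,v)$
is a single point, and this point is close to $\pi z$. By
Lemma~\ref{lem:cyl}, its preimage in $B$ contains a translate of a neighborhood
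of $0$ in $G$. So such $v$ are suitable. We have $\dim G^\perp\ge2$, and by
smoothness nonproportional $v$ give different points $d_v$.

A real function on $D$ has at most countably many points of strict local
minimum. So it suffices to prove that each $d_v$ is such a point for $T$.
Suppose that $d_j\to d_v$, where $d_j\in D\setminus\{d_v\}$ and
$T(d_j)\le T(d_v)$. Since $\varphi$ does not vanish on $G$, we can choose
$y_j\in X$ with
\[
\pi y_j=d_j-d_v,\qquad\ip{\varphi}{y_j}=\|d_j-d_v\|,\qquad
\|y_j\|\le\mathrm{const}\cdot\|d_j-d_v\|.
\]
Passing to a subsequence, let $y_j/\|y_j\|\to y$. Then $\pi y\ne0$ and
$\ip{v}{y}\le0$. Choose $\eta\in G^\perp$ with $\ip{\varphi+\eta}{y}<0$, and let
$v_2=v+\varepsilon(\varphi+\eta)$. For a sufficiently small $\varepsilon>0$
there are a point $q_2\in F(v_2)$ and a point $q_1$ in the relative interior of
$F(v)$ with $\|q_1-q_2\|\le1$.

Let $j$ be large. Then $q_2+y_j\in B$, because $\ip{v_2}{y}<0$ and the norm is
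differentiable at $q_2$. Also, $\|q_1+y_j\|=\|d_j\|\le1$ by
Lemma~\ref{lem:cyl}. Lemma~\ref{lem:slide}(b), with $Y=\{0,y_j\}$, gives
$p\in F(F(v),v_2)$ such that $p+y_j\in B$. The functional
$v_2-\varepsilon\varphi$ is constant on $F(v)$, so $\ip{\varphi}{p}=T(d_v)$.
Therefore $T(d_j)\ge\ip{\varphi}{p+y_j}>T(d_v)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:facet}
Under Assumption~\ref{ass:smooth}, the ball $B$ is strictly convex.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:middle}, it remains to exclude a face $F=F(m)$ of dimension
$n-1$, where $h(m)=1$. Let $G$ be the kernel of $m$, and let
$S=\{x\in B:\ip{m}{x}=1-\tau\}$ for a small $\tau>0$. We regard $F$ and $S$ as
bodies in $G$, up to translations. Fix $z$ in the relative interior of $F$ and
$r\in(0,1]$ such that $z+4y\in F$ for all $y\in G$ with $\|y\|\le r$. Let
$F'=\frac34F+\frac14z$. Then $F'+y\subseteq F$ for all such $y$. If $\tau$ is
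small enough, each point of $S$ is within distance $1$ from $F'$.

Let $\omega$ be a nonzero functional on $G$, and let $q_2\in F(S,\omega)$. The
hyperplane that contains $S$ meets the interior of $B$. So $\omega$ has an
extension $v_2\in X^*$ with $q_2\in F(v_2)$. Take $q_1\in F'$ with
$\|q_1-q_2\|\le1$. If $y\in G$, $\|y\|\le r$, and $q_2+y\in S$, then
Lemma~\ref{lem:slide} applies to $v_1=m$, $v_2$, and $Y=\{0,y\}$.

Suppose that $F(S,\omega)$ is not a point. Then we can take $y\ne0$ with
$\ip{\omega}{y}=0$. By Lemma~\ref{lem:slide}(a), each face $F(m+tv_2)$, $t>0$,
contains a segment, and so it has dimension $n-1$. This is impossible, since a
body has at most countably many faces of codimension one. Thus $F(S,\omega)$ is
always a point. By Lemma~\ref{lem:slide}(b), Lemma~\ref{lem:local} applies to
$K=F$ and $L=S$. Hence $h_F-h_S$ is sublinear on $G^*$, and in no direction is
$S$ wider than $F$.

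On the other hand, fix $\omega\ne0$, take $z^\pm\in F(F,\pm\omega)$, and put
$\xi=z^+-z^-$. By differentiability,
$\|(1-\tau)z^\pm\pm\tau\xi\|=1-\tau+o(\tau)$. So for small $\tau$ both points
$(1-\tau)z^\pm\pm\tau\xi$ belong to $S$. Their difference is $(1+\tau)\xi$.
Thus $S$ is wider than $F$ in the direction $\omega$, a contradiction.
\end{proof}

Theorem~\ref{thm3} follows from Lemma~\ref{lem:facet} and the results of
Maehara, Sallee, and Karas\"ev quoted in Section~\ref{s1}. We include the short
arguments for completeness.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $B$ be generating, and let $C$ be complete. Since $C=Q(C)$, we have
$B=C+C'$ for a body $C'$. Then $-C'\subseteq Q(C)=C$, and so $B\subseteq C-C$.
Thus $X$ is perfect. This argument does not use smoothness.

Conversely, let $X$ be smooth and perfect. By Lemma~\ref{lem:facet}, $B$ is
strictly convex. Let $A$ be compact, and let $Q(A)$ contain more than one
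point. Then $Q(A)$ is strictly convex and has a point whose distance from every
point of $A$ is less than $1$. So each outer normal of $Q(A)$ at a point $z$ is
a finite sum of functionals $v_i$ such that $z-a_i\in F(v_i)$ for some
$a_i\in A$.

First take $A=\{0,-y\}$ with $\|y\|\le1$. In this case at most two functionals
are needed. Lemmas~\ref{lem:slide}(a) and \ref{lem:local}, with $r=1$, show that
$h-h_{B\cap(B-y)}$ is convex. This function is nonnegative and positively
homogeneous. Hence its zero set
\[
\Gamma(y)=\{u:\ p+y\in B\text{ for some }p\in F(u)\}
\]
is closed under addition. Now let $A$ be arbitrary, let $u=\sum_iv_i$ be a
normal at $z$ as above, and let $z+y\in Q(A)$ with $\|y\|\le1$. Then each $v_i$
belongs to $\Gamma(y)$, and so does $u$. By Lemma~\ref{lem:local}, $Q(A)$ is a
summand of $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{s6}

Let $E$ be the set of nonzero multiples of the extreme points of the dual unit
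ball. A nonzero functional $e$ belongs to $E$ if and only if $m\preceq e$
implies that $m$ is a multiple of $e$.

\begin{lemma}\label{lem:lines}
Let $B$ be generating, and let $E_1,E_2$ be finite subsets of $E$. If
$\lin E_1\cap\lin E_2$ is a line, then its nonzero elements belong to $E$.
\end{lemma}

\begin{proof}
We first show that, if $v=v_1+\dots+v_k$ and $m\preceq v$, then $m=\sum_im_i$
with $m_i\preceq v_i$. By duality, as in Lemma~\ref{lem:dual}, the minimum of
$\sum_i(h(m_i)+h(v_i-m_i))$ subject to $\sum_im_i=m$ is equal to the maximum of
$\ip{m}{y}+\sum_i\ip{v_i}{p_i}$ over all $y$ and all $p_i\in B\cap(B-y)$. Fix
$y$ for which $L=B\cap(B-y)$ is nonempty. Since $h-h_L$ is subadditive,
\[
\sum_ih_L(v_i)\le\sum_ih(v_i)-h(v)+h_L(v).
\]
Also, $h_L(v)\le h(v-m)+h(m)-\ip{m}{y}=h(v)-\ip{m}{y}$. So the maximum does not
exceed $\sum_ih(v_i)$, and the minimizing $m_i$ satisfy $m_i\preceq v_i$.

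Now let $v\ne0$ lie on the line in the statement, and let $m\preceq v$. Writing
$v$ as a sum of multiples of elements of $E_1$, we see that $m\in\lin E_1$.
Similarly, $m\in\lin E_2$. Hence $m$ is a multiple of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Every body of dimension at most two is generating; see
\cite[Section 3.2]{Schneider}. An intersection of translates of a product is a
product of such intersections. So a product of bodies is generating if and only
if all its factors are generating. Together with Theorem~\ref{thm3}, this
proves the sufficiency.

Let $B$ be generating. Call two elements of $E$ connected if they are equal or
belong to a common minimal linearly dependent subset of $E$. By Whitney's
theorem on the components of a matroid \cite[Chapter 4]{Oxley}, this is an
equivalence relation, and $X^*$ is the direct sum of the linear spans
$X_1^*,\dots,X_k^*$ of its classes. The dual ball is the convex hull of its
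extreme points, and they lie in $X_1^*\cup\dots\cup X_k^*$. Thus $X$ is the
$\ell_\infty$-sum of spaces $X_j$ with the duals $X_j^*$. Their balls are
generating, so these spaces are perfect. By Theorem~\ref{thm3}, it remains to
prove that $X_j$ is smooth if $\dim X_j\ge3$.

Note that for any independent $e,e'\in E\cap X_j^*$ there are $s,t\ne0$ with
$se+te'\in E$. Indeed, take a minimal dependent set that contains $e$ and $e'$.
The span of its other elements meets $\lin\{e,e'\}$ in a line that contains
neither $e$ nor $e'$, and Lemma~\ref{lem:lines} applies.

Suppose that $\dim X_j\ge3$ and $X_j$ is not smooth. Then the ball of $X_j^*$
has a proper face with two distinct extreme points. So there are independent
$e_1,e_2\in E\cap X_j^*$ such that no combination of them with positive
coefficients belongs to $E$. After multiplying them by positive numbers, we may
assume that $e_1-e_2\in E$. Take $f\in E\cap X_j^*$ outside $\lin\{e_1,e_2\}$,
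and scale it so that $e_1+f\in E$. Now follow the classical construction of a
harmonic conjugate:
\begin{align*}
e_2+f&\in\lin\{e_2,f\}\cap\lin\{e_1-e_2,\,e_1+f\},\\
e_1+e_2+f&\in\lin\{e_1,\,e_2+f\}\cap\lin\{e_2,\,e_1+f\},\\
e_1+e_2&\in\lin\{e_1,e_2\}\cap\lin\{f,\,e_1+e_2+f\}.
\end{align*}
In each line the two planes are distinct. Three applications of
Lemma~\ref{lem:lines} give $e_1+e_2\in E$, which contradicts the choice of
$e_1$ and $e_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
M.~V. Balashov and E.~S. Polovinkin, \emph{$M$-strongly convex subsets and
their generating sets}, Sb. Math. \textbf{191} (2000), 25--60.

\bibitem{CG}
G.~D. Chakerian and H.~Groemer, \emph{Convex bodies of constant width},
Convexity and Its Applications, Birkh\"auser, Basel, 1983, 49--96.

\bibitem{DF}
P.~Dai and E.~A. Feinberg, \emph{On maximal ranges of vector measures for
subsets and purification of transition probabilities}, Proc. Amer. Math. Soc.
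\textbf{139} (2011), 4497--4511.

\bibitem{Eggleston}
H.~G. Eggleston, \emph{Sets of constant width in finite dimensional Banach
spaces}, Israel J. Math. \textbf{3} (1965), 163--172.

\bibitem{Ivanov}
G.~E. Ivanov, \emph{A criterion of smooth generating sets}, Sb. Math.
\textbf{198} (2007), 343--368.

\bibitem{Karasev}
R.~N. Karas\"ev, \emph{On the characterization of generating sets} (Russian),
Model. Anal. Inform. Sist. \textbf{8} (2001), no.~2, 3--9.

\bibitem{Lindenstrauss}
J.~Lindenstrauss, \emph{Extension of compact operators}, Mem. Amer. Math. Soc.
\textbf{48} (1964).

\bibitem{Maehara}
H.~Maehara, \emph{Convex bodies forming pairs of constant width}, J. Geom.
\textbf{22} (1984), 101--107.

\bibitem{MSS}
P.~McMullen, R.~Schneider, and G.~C. Shephard, \emph{Monotypic polytopes and
their intersection properties}, Geom. Dedicata \textbf{3} (1974), 99--129.

\bibitem{MS}
J.~P. Moreno and R.~Schneider, \emph{Diametrically complete sets in Minkowski
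spaces}, Israel J. Math. \textbf{191} (2012), 701--720.

\bibitem{NV}
M.~Nasz\'odi and B.~Visy, \emph{Sets with a unique extension to a set of
constant width}, Discrete Geometry, Marcel Dekker, New York, 2003, 373--380.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, Oxford,
2011.

\bibitem{Sallee}
G.~T. Sallee, \emph{Pairs of sets of constant relative width}, J. Geom.
\textbf{29} (1987), 1--11.

\bibitem{Schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
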